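\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mf}[1]{\underline{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

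\title{The slices of $S^n\wedge H\mf{\F}_p$ for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The slices of the integer suspensions of a constant Eilenberg--Mac Lane spectrum have so far been computed one family of groups at a time. We prove a structure theorem for them, with mod $p$ coefficients, that holds for every finite group. Up to suspension by the regular representation, only finitely many indecomposable spectra occur as summands of the slices of $S^n\wedge H\mf{\F}_p$, and their multiplicities count lattice points in finitely many cones. With integer coefficients this finiteness fails, for a group of order $p^5$ at each odd prime.
\end{abstract}

\maketitle

\section{Introduction}

Every genuine $G$-spectrum, for $G$ a finite group, has a slice tower. This tower was introduced for $C_2$ by Dugger \cite{Dugger} and in general by Hill, Hopkins and Ravenel \cite{HHR}, who used it to settle the Kervaire invariant problem. It is built like the Postnikov tower, except that the cells being killed come from regular representations. Write $g=|G|$, let $\rho_H$ be the real regular representation of $H$, and put $\rho=\rho_G$.

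\begin{definition}
Let $\tau_{\geq m}$ be the class of $G$-spectra generated under colimits and extensions by the spectra $G_+\wedge_H S^{j\rho_H-\epsilon}$ with $\epsilon\in\{0,1\}$ and $j|H|-\epsilon\geq m$. Let $P^m$ be the functor that nullifies $\tau_{\geq m+1}$. The \emph{$m$-slice} $P^m_mZ$ of $Z$ is the fiber of $P^mZ\to P^{m-1}Z$.
\end{definition}

This is the original indexing. Ullman's regular tower differs from it by one suspension \cite{Ullman}, so our results apply to both. Suspension by $\rho$ merely shifts the tower \cite[Corollary 4.25]{HHR}:
\begin{equation}\label{period}
P^{m+g}_{m+g}(S^\rho\wedge Z)\simeq S^\rho\wedge P^m_mZ.
\end{equation}
Ordinary suspension obeys no such rule. The basic test of its effect is to find the slices of $S^n\wedge H\mf{\Z}$ or $S^n\wedge H\mf{\F}_p$.

Yarnall \cite{Yarnall} found the slices of $S^n\wedge H\mf{\Z}$ for cyclic $p$-groups of odd order, and observed that the towers repeat in a pattern as $n$ grows. Other suspensions for cyclic $p$-groups are treated in \cite{HHR2}, and the group $C_p$ is completely understood \cite{HY,Angeltveit}. Guillou--Yarnall \cite{GY} and Slone \cite{Slone} treated the Klein four-group, and Guillou--Slone \cite{GS} treated $Q_8$. For an arbitrary group, Wilson \cite{Wilson} described the category of $m$-slices algebraically, and Ghosh--Kumar \cite{GK} recently found the highest and lowest dimensions in which $S^V\wedge H\mf{M}$ has a nonzero slice.

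The computations of integer suspensions have a common shape: a short list of slices recurs along lines in the $(m,n)$-plane. There is no evident reason for this, since for most groups the classification of slices is a wild problem. We show that with mod $p$ coefficients the shape is the same for every group.

\begin{maintheorem}
Let $G$ be a finite group and $p$ a prime. The slices of the spectra $S^n\wedge H\mf{\F}_p$, for $n\in\Z$, have the following form.
\begin{itemize}
\item There is a finite list of indecomposable slices $Y_\alpha$ such that every $P^m_m(S^n\wedge H\mf{\F}_p)$ is a finite wedge of spectra $S^{2j\rho}\wedge Y_\alpha$.
\item The summands are indexed by the lattice points over $(m,n)$ in finitely many simplicial cones. The edges of each cone are determined by subgroup orders in an elementary abelian section of $G$.
\end{itemize}
The same holds for $S^n\wedge X\wedge H\mf{\F}_p$, for any finite $G$-spectrum $X$.
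\end{maintheorem}

The theorem does not name the $Y_\alpha$, and we give no bound on their number. Naming them for all $G$ would include decomposing all symmetric powers of all representations over $\F_p$. In fact the theorem contains the finiteness theorem of Karagueuzian and Symonds \cite{KS} for those symmetric powers, and extends it to the cohomology of every finite group (Corollary \ref{cohomology}). The choice of coefficients is essential: for $H\mf{\Z}$ we give a counterexample (Theorem \ref{integral}).

The proof has three ingredients. The first is a finite generation result. For coefficients in permutation modules this is due to G\'omez and Miller \cite{GM}, using the forerunner maps of \cite{Miller}; we give a short construction of similar classes because we need a Whitney formula for them. The second is that the resulting modules have their associated primes in a fixed finite set. This is an analogue for Bredon homology of Duflot's theorem \cite{Duflot} on Borel cohomology. Our primes are indexed by the same sections that describe the spectrum of Balmer and Gallauer \cite{BG}. The third is an algebraic criterion that converts finiteness of primes into finiteness of indecomposable summands. The form of the conclusion is modeled on the structure theorems of \cite{KS,Symonds1,Symonds2}, and finitely presented functors are also used to count multiplicities in \cite{Symonds3}.

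Section 2 recalls how slices are described by modules. Section 3 constructs the operators that generate the pattern and states the two finiteness theorems. Section 4 gives the precise Main Theorem and its proof, followed by examples and the integral case. The two finiteness theorems are proved in Section 5.

\section{Background: Slices as Modules}

We write $k=\F_p$. For the constant Mackey functors $\mf{k}$ and $\mf{\Z}$, the duals $\mf{k}^*$ and $\mf{\Z}^*$ have restrictions and transfers interchanged. Maps in the $G$-equivariant stable category are written $[-,-]$. A \emph{finite} $G$-spectrum is a compact one, and $DX$ is the dual of $X$.

\begin{theorem}[Wilson {\cite[Introduction and \S2]{Wilson}}]\label{wilson}
Let $b\in\Z$, and let $J$ be the disjoint union of the orbits $G/H$ for which $|H|$ divides $b+1$. There is a finite $G$-spectrum $Q$, whose underlying spectrum is a wedge of $b$-spheres, with the following properties.
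\begin{enumerate}
\item The functor $[Q,-]$ from $b$-slices to right modules over $\Lambda=[Q,Q]$ is fully faithful.
\item For every $Z$, the module $[Q,P^b_bZ]$ is naturally isomorphic to the image of $[Q,Z]\to[J_+\wedge Q,Z]$.
\end{enumerate}
\end{theorem}

In Wilson's terms, $Q=\bigvee_H G/H_+\wedge Q_0$ for an isotropic slice $b$-sphere $Q_0$, and we have rewritten modules over the endomorphism Green functor of $Q_0$ as $\Lambda$-modules. Idempotents of $G$-spectra split. Hence a $b$-slice $P$ with $[Q,P]$ finite is uniquely a finite wedge of indecomposable slices, which correspond to the indecomposable summands of $[Q,P]$.

Now let $\Lambda$ be any finite ring. A functor from finite $\Lambda$-modules to abelian groups is \emph{finitely presented} if it is the cokernel of $\Hom(B,-)\to\Hom(A,-)$ for some map $A\to B$. These functors form an abelian category $\cF$, in which exactness is tested objectwise \cite{Auslander}. Let $F_0$ be the forgetful functor. Each $\Hom(A,-)$ is the kernel of a map $F_0^r\to F_0^s$ given by a matrix over $\Lambda$. So each $F\in\cF$ is a subquotient of a power of $F_0$. It also follows that $F$ can be evaluated on a $\Lambda$-module object $N$ of any abelian category, and that
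\begin{equation}\label{exact}
e(F(N))\cong F(e(N))\qquad\text{for every exact functor } e.
\end{equation}

If $A$ is indecomposable, then $\Hom(A,-)$ has a unique simple quotient $S_A$. The existence of left almost split maps \cite[Chapter V]{ARS} says that $S_A$ is finitely presented. The group $S_A(N)$ is naturally a vector space over the finite field $\kappa_A=\End(A)/\mathrm{rad}$, and its dimension is the multiplicity of $A$ as a summand of $N$.

\section{Slice Tower Objects}

By \eqref{period} and Theorem \ref{wilson}, the slices of all suspensions of $Z$ are governed by the homotopy groups of the spectra $S^{j\rho}\wedge Z$. We assemble these groups into a module over a polynomial ring.

\subsection{Periodicity Operators}

For a representation $U$, let $a_U\colon S^0\to S^U$ be the Euler class.

\begin{lemma}\label{gamma}
To each finite group $N$ and complex $N$-representation $U$ of dimension $f$ one can attach a polynomial
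\[
\gamma^U(t)=\sum_{i=0}^f\gamma^U_it^i,\qquad \gamma_i^U\in\pi^N_{2i}(S^U\wedge H\mf{\Z}),
\]
with the following properties.
\begin{enumerate}
\item The polynomials are compatible with restriction, $\gamma^{U\oplus U'}(t)=\gamma^U(t)\gamma^{U'}(t)$, and $\gamma_0^U=a_U$.
\item Suppose a normal subgroup $L$ acts trivially on $U$. The image of $\gamma^U_i$ in
\[
\pi_{2i}\big((S^U\wedge H\mf{\Z})^L\big)^{hN/L}=\pi_{2i}(S^U\wedge H\Z)^{hN/L}
\]
is $u_U\,c_{f-i}(U)$, where $u_U$ is the orientation class and $c_j(U)\in H^{2j}(B(N/L))$ is the Chern class.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be the tautological line bundle on $\mathbb{CP}^\infty$, and let $t=c_1(\mathcal{L})$. The spectra $S^{U\otimes\mathcal{L}_x}\wedge H\mf{\Z}$ form a family of $H\mf{\Z}$-modules over $\mathbb{CP}^\infty$. The automorphism space of the fiber is the discrete group $\{\pm1\}$, and the base is simply connected. So the family has a unique trivialization extending the identity of $S^U\wedge H\mf{\Z}$ at the base point. The zero sections $S^0\to S^{U\otimes\mathcal{L}_x}$ now define
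\[
\gamma^U(t)\in[\mathbb{CP}^\infty_+,S^U\wedge H\mf{\Z}]^N=\prod_i\pi^N_{2i}(S^U\wedge H\mf{\Z})\,t^i .
\]
The groups with $i>f$ vanish. Property (1) follows from the uniqueness of the trivialization. In the situation of (2), uniqueness identifies the induced trivialization over $B(N/L)\times\mathbb{CP}^\infty$ with the one given by the Thom isomorphisms. So $\gamma^U(t)$ maps to $u_U$ times the Euler class of $U\otimes\mathcal{L}$, which is $\sum_i c_{f-i}(U)t^i$.
\end{proof}

From now on $V=\mathbb{C}[G]$, which is $2\rho$ as a real representation. Put $\gamma_i=\gamma_i^V$ and $\gamma(t)=\gamma^V(t)$. We have $\gamma_0=0$ because $V^G\neq0$. Classes of even degree twisted by complex representations commute, since the transposition of $S^U\wedge S^U$ is equivariantly homotopic to the identity.

\begin{definition}
For an $H\mf{\Z}$-module $Z$, let
\[
\Pi(Z)=\bigoplus_{a\geq0,\ n\in\Z}\pi_n^G(S^{aV}\wedge Z).
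\]
This is a bigraded module over $\Z[\gamma_1,\dots,\gamma_g]$, where $\gamma_i$ has bidegree $(a,n)=(1,2i)$. We write $Z/\gamma_i^e$ for the cofiber of $\gamma_i^e\colon S^{2ie-eV}\wedge Z\to Z$. We call $Z$ \emph{small} if the abelian group $\bigoplus_{n,H}\pi_n^HZ$ is finitely generated.
\end{definition}

Small modules are closed under cofibers and under smashing with finite $G$-spectra.

Let $H$ have index $f$, and write $V=V^H\oplus V'$ as an $H$-representation. Then $\dim V^H=f$, so Lemma \ref{gamma} shows that $\gamma(t)$ restricts to $t^f\gamma^{V'}(t)$. Thus $\gamma_f$ restricts to $a_{V'}$, which is an equivalence on $H$-geometric fixed points. Therefore
\begin{equation}\label{unit}
\Phi^H(Z/\gamma_f^e)\simeq *\qquad\text{if } [G:H]=f.
\end{equation}

\begin{proposition}[compare \cite{GM}]\label{fg}
Let $Z$ be small, and let $\Delta\subseteq\{1,\dots,g\}$ contain $[G:H]$ whenever $\Phi^HZ\not\simeq*$. Then $\Pi(Z)$ is finitely generated over $\Z[\gamma_f: f\in\Delta]$.
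\end{proposition}

\begin{proof}
We induct on $|\Delta|$. If $\Delta$ is empty, then $Z\simeq *$. Otherwise pick $f\in\Delta$. By \eqref{unit} and induction, $\Pi(Z/\gamma_f)$ is finitely generated over the Noetherian ring on the remaining variables. The part of $\Pi(Z)/\gamma_f\Pi(Z)$ with $a\geq1$ embeds in $\Pi(Z/\gamma_f)$, and the part with $a=0$ is a finitely generated abelian group. The graded Nakayama lemma completes the proof.
\end{proof}

If $H$ is not a $p$-group, then $1\in\mf{k}(H/H)$ is a transfer from a proper subgroup, so $\Phi^HH\mf{k}\simeq*$. For an $H\mf{k}$-module we may therefore take $\Delta$ to be the set of indices of $p$-subgroups.

\subsection{Two Finiteness Theorems}

Let $R=k[\gamma_1,\dots,\gamma_g]$ and $R_+=(\gamma_1,\dots,\gamma_g)$. We write $H^\bullet$ for even-degree mod $p$ cohomology when $p$ is odd, and for all of mod $2$ cohomology when $p=2$.

\begin{definition}
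An \emph{elementary abelian section} of $G$ is a pair of $p$-subgroups $L\trianglelefteq K$ with $E=K/L$ elementary abelian. Given such a pair, put $f=[G:L]$ and let $\fq_{K,L}$ be the kernel of
\[
R\longrightarrow \big(H^\bullet(BE)/\sqrt0\,\big)[s],\qquad \gamma_i\longmapsto s\,c_{f-i}(V^L).
\]
\end{definition}

This is a bihomogeneous prime ideal. The $E$-representation $V^L$ has $[G:K]$ trivial summands, so
\begin{equation}\label{interval}
\gamma_i\in\fq_{K,L}\qquad\text{unless } [G:K]\leq i\leq[G:L].
\end{equation}
The next two results are proved in Section 5.

\begin{theorem}\label{primes}
Let $X$ be a finite $G$-spectrum, and let $\mf{M}$ be $\mf{k}$ or $\mf{k}^*$. Every associated prime of the $R$-module $\Pi(X\wedge H\mf{M})$ is $R_+$ or one of the ideals $\fq_{K,L}$.
\end{theorem}

What matters is that this finite list does not depend on $X$.

\begin{theorem}\label{criterion}
Let $\Lambda$ be a finite $k$-algebra and $M$ a finitely generated bigraded $R\otimes\Lambda$-module. Suppose that a single finite set of primes of $R$ contains the minimal primes of $F(M)$ for every $F\in\cF$. Then, up to isomorphism, only finitely many indecomposable $\Lambda$-modules occur as summands of the modules $M_{a,n}$.
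\end{theorem}

\section{Main Result and Discussion}

We first record how multiplicities are counted.

\begin{lemma}\label{count}
Let $\Lambda$ be a finite ring, $M$ a finitely generated bigraded module over $\Lambda[\gamma_f:f\in\Delta]$, and $A$ an indecomposable finite $\Lambda$-module. There are finitely many triples $(a_\beta,n_\beta,\Delta_\beta)$, with $\Delta_\beta\subseteq\Delta$, such that:
\begin{enumerate}
\item the multiplicity of $A$ in $M_{a,n}$ is the number of pairs $(\beta,\mu)$, where $\mu$ is a monomial of bidegree $(a-a_\beta,n-n_\beta)$ in the $\gamma_f$ with $f\in\Delta_\beta$;
\item the product $\prod_{f\in\Delta_\beta}\gamma_f$ does not act nilpotently on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplicities are the Hilbert function of $S_A(M)$, a finitely generated module over $\kappa_A[\gamma_f:f\in\Delta]$. Write it as a quotient of a free module, and replace the relations by their initial submodule for a monomial order. The Hilbert function is unchanged, and a monomial that annihilates $M$ annihilates the new quotient. The new quotient is graded by monomials. It therefore has a finite filtration whose factors are shifted polynomial rings on subsets of the variables. These factors give the triples.
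\end{proof}

\begin{maintheorem}
Let $G$ be a finite group, $p$ a prime and $X$ a finite $G$-spectrum. There is a finite set of indices $\alpha$, each equipped with
\begin{itemize}
\item integers $m_\alpha,n_\alpha$ and a sign $\epsilon_\alpha=\pm1$,
\item an indecomposable $m_\alpha$-slice $Y_\alpha$,
\item a subset $I_\alpha$ of $\{|L|,\,p|L|,\,\dots,\,|K|\}$ for some elementary abelian section $L\trianglelefteq K$,
\end{itemize}
such that for all integers $m$ and $n$,
\[
P^m_m(S^n\wedge X\wedge H\mf{\F}_p)\simeq\bigvee_\alpha\ \bigvee_{e}\ S^{2\epsilon_\alpha|e|\rho}\wedge Y_\alpha .
\]
Here $|e|=\sum_he_h$, and $e$ runs over the tuples $(e_h)_{h\in I_\alpha}$ of nonnegative integers satisfying
\[
m=m_\alpha+2\epsilon_\alpha g\sum_he_h,\qquad n=n_\alpha+2\epsilon_\alpha g\sum_h\frac{e_h}{h}.
\]
\end{maintheorem}

\begin{proof}
Put $Z=X\wedge H\mf{k}$. We begin with $m\geq0$. Fix $0\leq b<2g$ and consider the dimensions $m=b+2ga$ with $a\geq0$. By \eqref{period},
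\[
P^m_m(S^n\wedge Z)\simeq S^{aV}\wedge P_{a,n},\qquad\text{where } P_{a,n}=P^b_b(S^{n-aV}\wedge Z).
\]
Let $Q$, $J$ and $\Lambda$ be as in Theorem \ref{wilson}. For a finite $G$-spectrum $C$, put
\[
\cH(C)=\Pi(C\wedge DX\wedge H\mf{k}^*).
\]
Since $H\mf{k}^*$ is the Brown--Comenetz dual of $H\mf{k}$, the finite vector space $\cH(C)_{a,n}$ is naturally dual to $[C,S^{n-aV}\wedge Z]$. By Theorem \ref{wilson}, $[Q,P_{a,n}]$ is therefore dual to $M_{a,n}$, where
\[
M=\im\big(\cH(J_+\wedge Q)\to\cH(Q)\big).
\]
The finite ring $\Lambda/p$ acts on $M$, commuting with $R$. By Proposition \ref{fg}, $M$ is finitely generated over the polynomial ring on the $\gamma_{g/h}$, where $h$ runs over the orders of $p$-subgroups.

We check the hypothesis of Theorem \ref{criterion}. Let $\mathcal{A}$ be Freyd's abelian envelope of the homotopy category of finite $G$-spectra \cite{Freyd}. Every homological functor extends to an exact functor on $\mathcal{A}$, and every object of $\mathcal{A}$ is a subobject of a finite $G$-spectrum. Let $N\in\mathcal{A}$ be the image of $J_+\wedge Q\to Q$. This map commutes with the action of $\Lambda$, so $N/pN$ is a $\Lambda/p$-module object, and $\cH(N/pN)=M$. Given a finitely presented functor $F$ on $\Lambda/p$-modules, embed $F(N/pN)$ in a finite $G$-spectrum $C$. By \eqref{exact},
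\[
F(M)\cong\cH\big(F(N/pN)\big)\subseteq\cH(C)
\]
as $R$-modules. The minimal primes of $F(M)$ are thus associated primes of $\cH(C)$, and they belong to the finite list in Theorem \ref{primes}.

By Theorem \ref{criterion}, finitely many indecomposables $A$ occur in the modules $M_{a,n}$. The dual of each is $[Q,P_A]$ for an indecomposable $b$-slice $P_A$. Apply Lemma \ref{count} to each $A$. For each resulting triple, take an index $\alpha$ with
\[
Y_\alpha=S^{a_\beta V}\wedge P_A,\quad m_\alpha=b+2ga_\beta,\quad n_\alpha=n_\beta,\quad \epsilon_\alpha=1,\quad I_\alpha=\{g/f: f\in\Delta_\beta\}.
\]
The variable $\gamma_{g/h}$ raises $m$ by $2g$ and $n$ by $2g/h$, so this gives the stated formula.

If $I_\alpha$ is nonempty, then by Lemma \ref{count}(2) some associated prime of $\cH(Q)$ contains no $\gamma_{g/h}$ with $h\in I_\alpha$. This prime is some $\fq_{K,L}$, and \eqref{interval} gives $|L|\leq h\leq|K|$ for all $h\in I_\alpha$.

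For $m<0$, fix $-2g\leq b<0$ and write $m=b-2ga$ with $a\geq 0$. Then
\[
P^m_m(S^{-n}\wedge Z)\simeq S^{-aV}\wedge P^b_b(S^{aV-n}\wedge Z).
\]
The module attached to the last slice by Theorem \ref{wilson} is the $(a,n)$-component of
\[
\im\big(\Pi(DQ\wedge X\wedge H\mf{k})\to\Pi(D(J_+\wedge Q)\wedge X\wedge H\mf{k})\big).
\]
The same argument applies to this image, using Theorem \ref{primes} for $\mf{k}$ and with no need to dualize. It produces the indices with $\epsilon_\alpha=-1$.
\end{proof}

\begin{example}
Let $G=C_p$ with $p$ odd. By \cite{Yarnall}, the nonzero slices of $S^n\wedge H\mf{\Z}$ other than the $n$-slice, for $n\geq3$, are the spectra $S^{j\rho-1}\wedge H\mf{B}$ with $j\equiv n \pmod 2$ and $n/p<j\leq n-2$. Here $\mf{B}$ is $\Z/p$ at $G/G$ and zero at $G/e$. The pairs $(m,n)=(jp-1,n)$ that occur form a finite disjoint union of translates of the monoid generated by $(2p,2p)$ and $(2p,2)$. This is the pattern of the Main Theorem with $I_\alpha=\{1,p\}$.
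\end{example}

\begin{example}
Let $s\geq1$ be the largest rank of an elementary abelian section of $G$. Then $|I_\alpha|\leq s+1$, and the tuples $e$ satisfy two linear equations. Each slice of $S^n\wedge H\mf{\F}_p$ therefore has $O(|n|^{s-1})$ indecomposable summands. If the Sylow $p$-subgroup is cyclic, only finitely many slices occur at all, up to suspension by $\rho$.
\end{example}

The next lemma locates the homology of groups inside the slices.

\begin{lemma}\label{homology}
Let $\Bbbk$ be $\Z$ or $\F_p$, and let $0<i\leq ag-2$. Put $m=2ag-1$ and $n=m-i$. Then $P^m_m(S^n\wedge H\mf{\Bbbk})\simeq S^{2a\rho-1}\wedge H\mf{M}$, where
\[
\mf{M}(G/H)\cong H_i(H;\Bbbk)
\]
as modules over the Weyl group of $H$.
\end{lemma}

\begin{proof}
The $(-1)$-slice of a spectrum is its Postnikov layer in degree $-1$ \cite[Proposition 4.50]{HHR}. By \eqref{period}, the slice has the stated form with
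\[
\mf{M}(G/H)=\widetilde H^{2ag-i}(S^{aV}/H;\Bbbk).
\]
The points of $aV$ with nontrivial stabilizer lie in finitely many subspaces of real dimension at most $ag$. Their complement $O$ is $(ag-2)$-connected, and $G$ preserves its orientation. In the given range the group above is therefore
\[
H_c^{2ag-i}(O/H;\Bbbk)\cong H_i(O/H;\Bbbk)\cong H_i(H;\Bbbk).\qedhere
\]
\end{proof}

\begin{corollary}\label{cohomology}
For every finite group $H$, only finitely many indecomposable $\F_p[\Aut(H)]$-modules occur as summands of $H^*(H;\F_p)$.
\end{corollary}

\begin{proof}
Take $G=H\rtimes\Aut(H)$. By the Main Theorem, the Mackey functors $\mf{M}$ of Lemma \ref{homology} are direct sums of members of a finite list. Evaluate at $G/H$ and dualize.
\end{proof}

When $H$ is elementary abelian, $\Sym(H^*)$ is a summand of $H^*(H;\F_p)$, and we recover the theorem of \cite{KS} over the prime field.

We now return to integer coefficients.

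\begin{theorem}\label{integral}
For each odd prime $p$ there is a group $G$ of order $p^5$ such that the slices of the spectra $S^n\wedge H\mf{\Z}$, $n\geq0$, have indecomposable summands $S^{2a\rho-1}\wedge H\mf{M}$ with $\mf{M}$ finite and arbitrarily large. In particular the Main Theorem is false for $H\mf{\Z}$.
\end{theorem}

\begin{proof}
Let $B$ be a $k$-vector space with basis $x,y,z$. Let $\Gamma=\langle\sigma,\tau\rangle\cong C_p\times C_p$ act by $\sigma x=x+z$ and $\tau y=y+z$, with each generator fixing the other two basis vectors. Put $E=B^*$ and $G=E\rtimes\Gamma$.

We have $H^*(E;k)=\Sym(B)\otimes\bigwedge B$. The Bockstein is the Koszul differential, and in positive degrees its kernel is $H^*(E;\Z)$. It is injective on $\Sym(B)\otimes\bigwedge^3B$. Hence $H_{2d}(E;\Z)$ is dual to
\[
H^{2d+1}(E;\Z)=N_d:=\ker\big(\Sym^dB\otimes B\to\Sym^{d+1}B\big).
\]
By Lemma \ref{homology}, it suffices to show that $N_d$ has an indecomposable $k\Gamma$-summand of dimension at least $d$ whenever $p$ divides $d+1$.

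For a $k\Gamma$-module $N$, let $\phi_l(N)$ be the set of $v_0\in N$ that extend to a sequence $v_0,\dots,v_l$ with
\[
(\sigma-1)v_i+(\tau-1)v_{i+1}=0\qquad(0\leq i<l).
\]
These subspaces decrease with $l$ and are compatible with direct sums. Once two consecutive ones agree, so do all later ones. So if $\phi_{d-1}(N)\neq\phi_d(N)$, some indecomposable summand of $N$ has dimension at least $d$.

Put $\mu_{ij}=\prod_{0\leq r<i}(x-rz)\prod_{0\leq r<j}(y-rz)$. Then $(\sigma-1)\mu_{ij}=iz\mu_{i-1,j}$ and $x\,\sigma^{-1}\mu_{ij}=\mu_{i+1,j}$, and similarly for $\tau$ and $y$. For $i+j=d-1$ we obtain elements
\[
w_{ij}=\tau^{-1}\mu_{i+1,j}\otimes y-\sigma^{-1}\mu_{i,j+1}\otimes x\ \in N_d .
\]
For $i\geq1$ they satisfy
\begin{align*}
(\sigma-1)w_{ij}&=(i+1)z\,\tau^{-1}\mu_{ij}\otimes y-iz\,\sigma^{-1}\mu_{i-1,j+1}\otimes x-\mu_{i,j+1}\otimes z,\\
(\tau-1)w_{i-1,j+1}&=(j+1)z\,\tau^{-1}\mu_{ij}\otimes y-(j+2)z\,\sigma^{-1}\mu_{i-1,j+1}\otimes x+\mu_{i,j+1}\otimes z.
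\end{align*}
The sum of these is a multiple of $i+j+2=d+1$, hence zero. Thus $w_{d-1,0}\in\phi_{d-1}(N_d)$.

Now set $z=0$ in the first tensor factor. An element of $N_d$ becomes
\[
q\,(x\otimes y-y\otimes x)+q'\otimes z,
\]
with $q\in k[x,y]$ of degree $d-1$. The operators $\sigma-1$ and $\tau-1$ send this to $-qy\otimes z$ and $qx\otimes z$. A sequence $v_0,\dots,v_d$ as above therefore gives $yq_i=xq_{i+1}$. So $x^d$ divides $q_0$, which forces $q_0=0$. For $w_{d-1,0}$ we have $q=x^{d-1}$, so $w_{d-1,0}\notin\phi_d(N_d)$.
\end{proof}

What fails integrally is the finiteness of the list. Each individual summand still recurs in a regular pattern.

\begin{proposition}
Let $G$ be any finite group and $Y$ an indecomposable $b$-slice, with $0\leq b<2g$. For $a\geq0$ and $n\neq m=b+2ga$, the multiplicity of $S^{2a\rho}\wedge Y$ in $P^m_m(S^n\wedge H\mf{\Z})$ is given by a count of the form in Lemma \ref{count}(1), with $\Delta$ the set of indices of subgroups.
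\end{proposition}

\begin{proof}
Let $C$ be $Q$ or $J_+\wedge Q$. Its underlying spectrum is a wedge of $b$-spheres, so $\Pi(C\wedge H\mf{\Z}^*)_{a,n}$ is finite for $n\neq m$. By the universal coefficient theorem, $[C,S^{n-aV}\wedge H\mf{\Z}]$ is then naturally Pontryagin dual to the torsion subgroup of $\Pi(C\wedge H\mf{\Z}^*)_{a,n-1}$. The torsion submodules are finitely generated by Proposition \ref{fg}, so they are killed by a single integer $r>0$. Apply Lemma \ref{count}, over $\Lambda/r$, to the image of the map between them induced by $J_+\wedge Q\to Q$, and use Theorem \ref{wilson}.
\end{proof}

\section{Verification of the Finiteness Theorems}

\subsection{Preliminaries}

We need three lemmas. The first detects classes on geometric fixed points. Let $\fm_f\subset R$ be the prime generated by the $\gamma_i$ with $i\neq f$, and write $W_GL=N_G(L)/L$.

\begin{lemma}\label{detect}
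Let $Z$ be a small $H\mf{k}$-module, and let $y\in\Pi(Z)_{a,n}$ have its annihilator contained in $\fm_f$. Then for some $p$-subgroup $L$ of index $f$, the image of $y$ in $\pi_n\big(\Phi^L(S^{aV}\wedge Z)\big)^{hW_GL}$ is nonzero.
\end{lemma}

\begin{proof}
The element $y$ is nonzero in the localization $\Pi(Z)_{\fm_f}$. Let $i\neq f$. By Proposition \ref{fg} and the Krull intersection theorem, $y\notin\gamma_i^e\Pi(Z)_{\fm_f}$ for some $e$. The kernel of $\Pi(Z)\to\Pi(Z/\gamma_i^e)$ agrees with $\gamma_i^e\Pi(Z)$ in all twists $\geq e$. The two therefore agree after localizing, since $\gamma_f$ becomes a unit. So $y$ remains nonzero in $\Pi(Z/\gamma_i^e)_{\fm_f}$.

Repeat this for each $i\neq f$ in turn. We obtain a relative smash product $\mathcal{K}$ of modules $H\mf{k}/\gamma_i^{e_i}$, one for each $i\neq f$, such that $y$ has nonzero image in $\pi_n^GY$, where
\[
Y=S^{aV}\wedge Z\wedge_{H\mf{k}}\mathcal{K}.
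\]
By \eqref{unit}, the geometric fixed points of $\mathcal{K}$, of its $H\mf{k}$-linear dual, and of $Y$ vanish at every subgroup whose index is not $f$.

Let $\mathcal{G}$ be the family of subgroups of index at least $f$. The dual of $\mathcal{K}$ is killed by smashing with $\widetilde{E}\mathcal{G}$, so $Y\simeq F(E\mathcal{G}_+,Y)$. Hence $Y^G$ is the limit of the spectra $Y^H$ over the orbits $G/H$ with $H\in\mathcal{G}$. Here $Y^H\simeq*$ if the index of $H$ exceeds $f$, and $Y^L\simeq\Phi^LY$ if $L$ has index $f$. The diagram is thus right Kan extended from the orbits of cardinality $f$, and
\[
Y^G\simeq\prod_{(L)}(\Phi^LY)^{hW_GL},
\]
where the product runs over conjugacy classes of subgroups of index $f$. Only $p$-subgroups contribute. The lemma follows by naturality.
\end{proof}

\begin{lemma}\label{chains}
Let $L$ be a normal $p$-subgroup of a finite group $N$, let $T$ be a finite based $N$-CW complex, and let $\mf{M}$ be $\mf{k}$ or $\mf{k}^*$. There is a finite based $N/L$-CW complex $T^\flat$ such that $(T\wedge H\mf{M})^L\simeq T^\flat\wedge Hk$ as $Hk$-modules with an action of $N/L$.
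\end{lemma}

\begin{proof}
The skeleton filtration identifies the left side, in the derived category of $k[N/L]$, with a cellular chain complex. For $\mf{k}^*$ this is the complex of coinvariants $\widetilde C_*(T;k)_L$, so we take $T^\flat=T/L$.

For $\mf{k}$ it is the complex of invariants $\widetilde C_*(T;k)^L$, whose basis consists of the orbit sums of cells. A map of orbits $L/A\to L/B$ sends the orbit sum to $[B:A]$ times the orbit sum, and this is zero unless the map is bijective. So we take $T^\flat=\bigvee_i(T_i/T_{i+1})/L$, where $T_i$ consists of the base point and the points whose stabilizer in $L$ has order at least $p^i$.
\end{proof}

For an elementary abelian $p$-subgroup $E$ of a finite group $W$, let $\fp_E\subset H^\bullet(BW)$ be the prime of classes whose restriction to $E$ is nilpotent. The next lemma is a version of Duflot's theorem \cite{Duflot}, and we include the standard argument.

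\begin{lemma}\label{borel}
Let $T$ be a finite based $W$-CW complex. Every associated prime of $\pi_*(T\wedge Hk)^{hW}$ over $H^\bullet(BW)$ has the form $\fp_E$.
\end{lemma}

\begin{proof}
Put $A=H^\bullet(BW)$. The module in question is $N=H^{-*}((DT)_{hW};k)$. It is finitely generated over the Noetherian ring $A$ by the Evens--Venkov theorem. The total Steenrod operation $\sum_iP^it^i$, with $P^i=Sq^i$ if $p=2$, defines compatible automorphisms of $A[[t]]$ and $N[[t]]$ that are the identity modulo $t$.

By flat base change, the associated primes of $N[[t]]$ are the ideals $\fp[[t]]$ with $\fp$ associated to $N$. The automorphism permutes them, and reduction modulo $t$ shows that it fixes each one. So each $\fp$ is homogeneous and stable under Steenrod operations. By Quillen \cite[Theorem 12.1]{Quillen}, the primes with these two properties are exactly the $\fp_E$.
\end{proof}

\subsection{Associated Primes}

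\begin{proof}[Proof of Theorem \ref{primes}]
Passing to a retract does not create associated primes. So we may assume that $X=S^{-lV}\wedge X_0$ for a finite based $G$-CW complex $X_0$. Put $Z=X\wedge H\mf{M}$. Let $\fq\neq R_+$ be an associated prime of $\Pi(Z)$. It is the annihilator of a bihomogeneous element $y$. Let $f$ be the largest index with $\gamma_f\notin\fq$.

We claim that $\fq\subseteq\fm_f$. A bihomogeneous element of $\fq$ outside $\fm_f$ would involve a monomial $\gamma_f^e$. Every other monomial of that bidegree is divisible by some $\gamma_i$ with $i>f$, and so lies in $\fq$. This would give $\gamma_f^e\in\fq$, a contradiction.

\emph{Step 1: a comparison map.} Let $L$ be a $p$-subgroup of index $f$, and put $W=W_GL$. As an $N_G(L)$-representation, $V=U\oplus V'$ with $U=V^L$ of dimension $f$. For $i,j\geq0$ put
\[
C_{i,j}=\pi_*\big((S^{iU+jV'}\wedge Z)^L\big)^{hW},\qquad C=\colim_jC_{0,j},
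\]
where the colimit is taken along $a_{V'}$. The functor $((-)^L)^{hW}$ is lax symmetric monoidal. So the ring $H^\bullet(BW)$ and the coefficients of $\gamma^U(t)$ and $\gamma^{V'}(t)$ act on $\bigoplus C_{i,j}$, and these actions commute. The class $u_U$ induces isomorphisms $C_{i,j}\cong C_{i+1,j}$. Dividing by $u_U^a a_{V'}^a$ defines maps
\[
\theta_L\colon\Pi(Z)_{a,*}\longrightarrow C_{a,a}\longrightarrow C .
\]
By Lemma \ref{gamma}, for each bihomogeneous $y'$ we have
\begin{equation}\label{whitney}
\theta_L(\gamma(t)y')=c(t)\,r(t)\,\theta_L(y').
\end{equation}
Here $c(t)=\sum_ic_{f-i}(U)t^i$ is monic of degree $f$, and $r(t)=\gamma^{V'}(t)/a_{V'}$ is a polynomial with constant term $1$.

The representation $V'$ has nonzero fixed vectors under every proper subgroup of $L$, and none under $L$. Hence $\Phi^L(-)\simeq\colim_j(S^{jV'}\wedge-)^L$. An element killed by $\theta_L$ therefore has zero image in the group of Lemma \ref{detect}.

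\emph{Step 2: choosing $L$.} Let $\fq_L\supseteq\fq$ be the bihomogeneous ideal whose bihomogeneous elements are the $\xi$ with $\theta_L(\xi y)=0$. If $\xi\notin\fq$ is bihomogeneous, then $\xi y$ again has annihilator $\fq$. By Lemma \ref{detect}, $\xi\notin\fq_L$ for some $L$. So $\fq$ is the intersection of the finitely many ideals $\fq_L$. Being prime, it equals one of them. Fix such an $L$, and put $z=\theta_L(y)\neq0$.

\emph{Step 3: reduction to Chern classes.} The classes $\gamma_i$ with $i>f$ kill $y$. By \eqref{whitney}, the polynomial $c(t)r(t)z\in C[t]$ has degree at most $f$. Since $c(t)$ is monic of degree $f$, the polynomial $r(t)z$ is constant, and so it equals $z$. Let $\psi\colon R\to H^\bullet(BW)$ send $\gamma_i$ to $c_{f-i}(U)$. As $r(t)$ commutes with the Chern classes, repeated use of \eqref{whitney} gives
\[
\theta_L(\xi y)=\psi(\xi)z
\]
for all bihomogeneous $\xi$. Thus $\xi\in\fq$ if and only if $\psi(\xi)$ lies in the annihilator $\mathfrak{a}\subset H^\bullet(BW)$ of $z$. Since $\fq$ is prime, we may replace $\mathfrak{a}$ by its radical in this statement.

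\emph{Step 4: identifying the radical.} The ideal $\mathfrak{a}$ is finitely generated, so it is the annihilator of a representative of $z$ in $C_{0,j}$ for some $j\geq l$. We have
\[
S^{jV'}\wedge X\simeq S^{-lU}\wedge T,\qquad T=S^{(j-l)V'}\wedge X_0 .
\]
By Lemma \ref{chains} and the Thom isomorphism for $U$, the module $C_{0,j}$ is a shift of $\pi_*(T^\flat\wedge Hk)^{hW}$. The minimal primes over $\mathfrak{a}$ are associated to this module. By Lemma \ref{borel}, $\sqrt{\mathfrak{a}}$ is a finite intersection of primes $\fp_{K/L}$ with $K/L\subseteq W$ elementary abelian. By Step 3, $\fq$ is the intersection of the corresponding ideals $\fq_{K,L}$, and so it equals one of them.
\end{proof}

\subsection{Indecomposable Summands}

\begin{proof}[Proof of Theorem \ref{criterion}]
For $F\in\cF$, the $R$-module $F(M)=\bigoplus F(M_{a,n})$ is a subquotient of a power of $M$, so it is finitely generated. It depends exactly on $F$. Let $\Sigma$ be the given finite set of primes. For a finite $\Lambda$-module $T$, put
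\[
\Sigma_T=\{\fp\in\Sigma: F(M)_\fp\neq0\text{ for some }F\in\cF\text{ with }F(T)=0\}.
\]
It suffices to find $T$ with $\Sigma_T$ empty. Indeed, if an indecomposable $A$ is not a summand of such a $T$, then $S_A(T)=0$. Hence $S_A(M)=0$, and $A$ is not a summand of any $M_{a,n}$.

Choose $T$ with $\Sigma_T$ as small as possible, and suppose it is nonempty. Let $\fp$ be a minimal member of $\Sigma_T$. Choose $w\notin\fp$ lying in every other member. Let $\overline{\cF}$ be the quotient of $\cF$ by the Serre subcategory of functors with $F(M)[1/w]=0$. Then $F\mapsto F(M)[1/w]$ defines an exact functor from $\overline{\cF}$ to finitely generated $R[1/w]$-modules, and it kills no nonzero object. We establish three properties of $\overline{\cF}$.

\emph{Every object has finite length.} Suppose first that $F(T)=0$. The minimal primes of $F(M)$ lie in $\Sigma_T$, so $F(M)[1/w]$ is zero or has $\fp$ as its only minimal prime. Thus $F(M)_\fp$ has finite length, and it is nonzero whenever $F$ is nonzero in $\overline{\cF}$. The same holds for all subquotients of $F$. So the length of $F$ in $\overline{\cF}$ is at most that of $F(M)_\fp$.

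For general $F$ we induct on the order of $F(T)$. If $F(T)\neq0$, there is a nonzero map $\Hom(A,-)\to F$ for some indecomposable summand $A$ of $T$. Let $F_1$ be its image and $F_2$ the kernel of $F_1\to S_A$. The functors $F_2$ and $F/F_1$ are finitely presented, and they have smaller values on $T$ than $F$ does. The remaining factor $S_A$ is simple or zero in $\overline{\cF}$.

\emph{There are finitely many simple objects.} Every object is a subquotient of a power of $F_0$, so every simple object is a composition factor of $F_0$.

\emph{Simple objects have finite endomorphism rings.} Let $F$ be simple in $\overline{\cF}$. Its endomorphisms form a division ring, which acts $R$-linearly on the nonzero module $F(M)[1/w]$. Choose a maximal ideal of $R[1/w]$ in the support of this module. Its residue field is finite by the Nullstellensatz, so the module has a nonzero finite fiber there. The division ring acts faithfully on that fiber, and is therefore finite.

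In the ind-completion of $\overline{\cF}$, let $\mathcal{I}$ be the injective hull of the sum of the simple objects. Let $e(F)$ be the $k$-linear dual of $\Hom(F,\mathcal{I})$. This is an exact functor. By the three properties it takes finite values, and it vanishes only on zero objects of $\overline{\cF}$. So $T'=e(F_0)$ is a finite $\Lambda$-module, and $e(F)\cong F(T')$ by \eqref{exact}.

Consequently $F(T')=0$ implies $F(M)[1/w]=0$, and hence $F(M)_\fp=0$. This shows that $\Sigma_{T\oplus T'}\subseteq\Sigma_T\setminus\{\fp\}$, which contradicts the choice of $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Angeltveit} V. Angeltveit, \emph{The slice spectral sequence for the cyclic group of order $p$}, arXiv:2111.06559.

\bibitem{Auslander} M. Auslander, \emph{Coherent functors}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 189--231.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.

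\bibitem{BG} P. Balmer and M. Gallauer, \emph{The geometry of permutation modules}, arXiv:2307.04398.

\bibitem{Duflot} J. Duflot, \emph{The associated primes of $H^*_G(X)$}, J. Pure Appl. Algebra \textbf{30} (1983).

\bibitem{Dugger} D. Dugger, \emph{An Atiyah--Hirzebruch spectral sequence for $KR$-theory}, $K$-Theory \textbf{35} (2005), 213--256.

\bibitem{Freyd} P. Freyd, \emph{Stable homotopy}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 121--172.

\bibitem{GK} S. Ghosh and A. Kumar, \emph{Klein four slices of the representation suspensions of $H\mf{\F}_2$}, arXiv:2611.20547.

\bibitem{GM} J. O. G\'omez and S. K. Miller, \emph{Integral permutation twisted cohomology: one auspicious twist is all you need}, arXiv:2610.40602.

\bibitem{GS} B. Guillou and C. Slone, \emph{The slices of quaternionic Eilenberg--Mac Lane spectra}, arXiv:2204.03127.

\bibitem{GY} B. Guillou and C. Yarnall, \emph{The Klein four slices of $\Sigma^nH\mf{\F}_2$}, Math. Z. \textbf{295} (2020).

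\bibitem{HHR} M. A. Hill, M. J. Hopkins and D. C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016), 1--262.

\bibitem{HHR2} M. A. Hill, M. J. Hopkins and D. C. Ravenel, \emph{The slice spectral sequence for certain $RO(C_{p^n})$-graded suspensions of $H\mf{\Z}$}, arXiv:1510.06056.

\bibitem{HY} M. A. Hill and C. Yarnall, \emph{A new formulation of the equivariant slice filtration with applications to $C_p$-slices}, arXiv:1703.10526.

\bibitem{KS} D. B. Karagueuzian and P. Symonds, \emph{The module structure of a group action on a polynomial ring: a finiteness theorem}, J. Amer. Math. Soc. \textbf{20} (2007), 931--967.

\bibitem{Miller} S. K. Miller, \emph{Permutation twisted cohomology, remixed}, arXiv:2509.00954.

\bibitem{Quillen} D. Quillen, \emph{The spectrum of an equivariant cohomology ring II}, Ann. of Math. \textbf{94} (1971), 573--602.

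\bibitem{Slone} C. Slone, \emph{Klein four $2$-slices and the slices of $\Sigma^{\pm n}H\mf{\Z}$}, Math. Z. \textbf{301} (2022).

\bibitem{Symonds1} P. Symonds, \emph{Structure theorems over polynomial rings}, Adv. Math. \textbf{208} (2007), 408--421.

\bibitem{Symonds2} P. Symonds, \emph{Group actions on rings and the \v{C}ech complex}, Adv. Math. \textbf{240} (2013), 291--301.

\bibitem{Symonds3} P. Symonds, \emph{The module structure of a group action on a ring}, preprint.

\bibitem{Ullman} J. Ullman, \emph{On the regular slice spectral sequence}, Ph.D. thesis, MIT, 2013.

\bibitem{Wilson} D. Wilson, \emph{On categories of slices}, arXiv:1711.03472.

\bibitem{Yarnall} C. Yarnall, \emph{The slices of $S^n\wedge H\mf{\Z}$ for cyclic $p$-groups}, arXiv:1510.02077.

\end{thebibliography}

\end{document}
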